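\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\den}{den}

\title[Equilibrium states via discrete convexity]{Equilibrium states beyond specification via discrete convexity}
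\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known criteria for a shift space to have a unique equilibrium state typically ask for some form of specification and some control on the distortion of Birkhoff sums. We give a criterion that asks for neither. We read a sequence as the increments of an integer height function, and consider upper semi-continuous potentials that are supermodular in the heights. The value $-\infty$ is allowed, and encodes the shift space. Such a potential has a unique equilibrium state, with completely positive entropy, as soon as two different densities carry finite energy. It follows that every bounded density shift has a unique measure of maximal entropy, which settles the case left open by Garc\'ia-Ramos, Pavlov and Reyes. It also follows that a one-dimensional lattice gas with convex summable repulsion has a unique equilibrium state at every temperature, however slowly the interaction decays. The proof interpolates between two equilibrium states without losing pressure, and then creates entropy by switching between interpolants.
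\end{abstract}

\maketitle

\section{Introduction}

Given a shift space $X$ and a continuous potential $\ph$, the invariant measures for which $h(\mu)+\int\ph\,d\mu$ is largest are called \emph{equilibrium states}. At least one exists, and the basic problem is to decide when there is only one. We prove uniqueness from a convexity hypothesis that involves no quantitative control on $X$ or $\ph$.

Bowen \cite{Bo} derived uniqueness from two properties. Specification says that words can be joined across gaps of bounded length, and the Bowen property says that Birkhoff sums vary boundedly on cylinders. Climenhaga and Thompson \cite{CT1,CT2} showed that it suffices to have both on a collection of good words, if the obstructions have small weight; see \cite{CC,Wang} for later developments. Pavlov \cite{Pa} allowed the gaps and the distortion to grow like $o(\log n)$. In all of these results it is cheap to pass from one typical orbit segment to another. We treat systems in which no such estimate is available.

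Fix $m\in\NN$ and $f\colon\NN\to[0,\infty]$. The \emph{bounded density shift} \cite{St} defined by $f$ is
\[
X_f=\{x\in\{0,\dots,m\}^\ZZ \mid x_t+\dots+x_{t+n-1}\le f(n)\text{ for all }t\in\ZZ,\ n\in\NN\}.
\]
As in a $\beta$-shift, lowering a symbol always gives another admissible sequence.

\begin{thma}\label{thm:bds}
Every bounded density shift $X$ has a unique measure of maximal entropy. More generally, let $V_n\colon\{0,\dots,mn\}\to\RR$ be convex functions with $\sum_n\|V_n\|_\infty<\infty$. Then the potential
\begin{equation}\label{eqn:window}
\ph(x)=-\sum_{n\ge1}V_n(x_0+\dots+x_{n-1})
\end{equation}
has a unique equilibrium state on $X$. If $X$ has positive entropy, then this measure has completely positive entropy and is the weak* limit of the periodic orbit measures
\begin{equation}\label{eqn:permeas}
\frac1{\sum_{x\in\Per_n}e^{S_n\ph(x)}}\sum_{x\in\Per_n}e^{S_n\ph(x)}\delta_x.
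\end{equation}
\end{thma}

Garc\'ia-Ramos, Pavlov and Reyes \cite{GPR} used the Climenhaga--Thompson criterion to obtain a unique measure of maximal entropy when every such measure has density strictly below the largest density that $X$ allows. They left the general case open. We show in \S\ref{sec:critical} that the remaining case occurs, and that it contains shifts to which that criterion cannot be applied with any choice of good words.

Our second application concerns potentials that may be very far from having the Bowen property.

\begin{thma}\label{thm:gas}
Let $J\colon\NN\to[0,\infty)$ be convex and summable, and let $\theta\in\RR$. Then
\[
\ph(x)=\theta x_0-\sum_{n\ge1}J(n)x_0x_n
\]
has a unique equilibrium state on $\{0,1\}^\ZZ$, and on every bounded density shift contained in it. The function $(t,\theta)\mapsto P(t\ph)$ is $C^1$ on $(0,\infty)\times\RR$.
\end{thma}

This is the repulsive lattice gas studied by Hubbard \cite{Hu} and by Burkov and Sinai \cite{BS}. Kerimov \cite{Ke} treated uniqueness for interactions with power-law asymptotics. His conclusion concerns all Gibbs states, whereas ours concerns the invariant ones but needs no rate of decay. The sign is essential, since the attractive interaction $J(n)=-n^{-s}$ with $1<s<2$ has a phase transition \cite{Dy}.

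Both theorems follow from our main result, Theorem~\ref{thm:main}, and we now describe the ideas behind it. Regard a sequence as the increments of a height function. Two height functions can exchange their increments whenever their difference crosses a chosen set of levels. For a supermodular potential this never lowers the total Birkhoff average, and if the two sequences are coupled monotonically it never lowers the total entropy. So from two equilibrium states we obtain a family of new ones. Exchanging at every other level gives a midpoint, while exchanging on long blocks of levels gives nearly the half-and-half mixture of the original measures.

The key point is that any two members of this family stay a \emph{bounded} distance apart, although the original height functions need not. An orbit can therefore switch between them at bounded cost. One switch in every $L$ steps costs $O(1/L)$ in pressure. If the two members were statistically different, the positions of the switches would carry much more entropy than this. Hence they are statistically the same, and so the half-and-half mixture is ergodic. This forces the original measures to coincide.

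Several ingredients have close antecedents. The exchange of levels is a form of the cluster swapping that Sheffield \cite{Sh} used to classify gradient Gibbs measures for nearest-neighbour convex interactions. Lammers and Tassy \cite{LT} proved strict convexity of the surface tension for monotone interactions of longer range. Our two exchange inequalities are versions of known facts from discrete convex analysis \cite{Mu} and from the discrete Pr\'ekopa--Leindler theory \cite{KL,GRST,Sl}; we include short proofs. Erbar, Huesmann and Lebl\'e \cite{EHL} obtained uniqueness for the continuum log-gas from strict displacement convexity. Here convexity need not be strict, and the switching argument takes its place. Creating entropy by rare modifications is a familiar device, used for instance in \cite[Proposition 3.1]{CT2} and \cite{CC,Pa}.

In \S\ref{sec:results} we give definitions and state Theorem~\ref{thm:main}. In \S\ref{sec:examples} we deduce Theorems~\ref{thm:bds} and~\ref{thm:gas}. The proof of Theorem~\ref{thm:main} occupies \S\ref{sec:proof}, and \S\ref{sec:proof2} contains the proofs deferred from \S\ref{sec:examples}.

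\section{Definitions and statement of result}\label{sec:results}

\subsection{Notation and general definitions}

Fix $m\ge1$, and let $A=\{0,\dots,m\}$ and $\Sigma=A^\ZZ$, with shift map $\sigma$. For a subshift $X\subset\Sigma$, we write $\LLL_n(X)$ for its words of length $n$ and $\Per_n$ for its points with $\sigma^nx=x$. We write $H$ for Shannon entropy, and $h(\mu)$ or $h(x)$ for the entropy of an invariant measure or a stationary process. An invariant measure has \emph{completely positive entropy} if its entropy is positive and so is that of each non-trivial factor.

A \emph{potential} is an upper semi-continuous function $\ph\colon\Sigma\to[-\infty,\infty)$. We put $S_n\ph=\sum_{t=0}^{n-1}\ph\circ\sigma^t$. The \emph{pressure} is
\[
P(\ph)=\sup\Big\{h(\mu)+\int\ph\,d\mu \,\Big|\, \mu\text{ is a $\sigma$-invariant probability measure}\Big\}.
\]
The supremum is attained, by upper semi-continuity. When it is finite, almost every ergodic component of an equilibrium state is again an equilibrium state. A continuous function on a subshift $X$ becomes a potential in this sense when we set it equal to $-\infty$ off $X$, and this changes neither its pressure nor its equilibrium states.

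An invariant measure $\mu$ has \emph{finite energy} if $\int\ph\,d\mu>-\infty$. Its \emph{density} is $\den(\mu)=\int x_0\,d\mu$.

\subsection{Height functions and convexity conditions}

A \emph{height function} is a map $p\colon\ZZ\to\ZZ$ whose increments $(\nabla p)_t=p(t+1)-p(t)$ lie in $A$. For $x\in\Sigma$, let $\hat x$ be the height function with $\nabla\hat x=x$ and $\hat x(0)=0$. If $p$ and $p'$ are height functions, then so are their pointwise maximum $p\vee p'$ and minimum $p\wedge p'$.

\begin{definition}
A potential $\ph$ is \emph{supermodular} if all height functions $p,p'$ satisfy
\begin{equation}\label{eqn:super}
\ph(\nabla(p\vee p'))+\ph(\nabla(p\wedge p'))\ge\ph(\nabla p)+\ph(\nabla p').
\end{equation}
\end{definition}

This is the FKG lattice condition, imposed on the heights instead of the symbols. In terms of the symbols it is the multimodularity of Hajek \cite{Ha} for the function $-\ph$; see \cite{Mu}.

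We call $V\colon\{0,\dots,mn\}\to\RR\cup\{+\infty\}$ \emph{convex} if it is finite exactly on an interval and is convex there.

\begin{lemma}\label{lem:window}
Let $V_n\colon\{0,\dots,mn\}\to\RR\cup\{+\infty\}$ be convex, with $V_n\ge-c_n$ for a summable sequence $c_n\geq0$. Then \eqref{eqn:window} defines a supermodular potential.
\end{lemma}

\begin{proof}
The partial sums of $-\sum(V_n+c_n)$ decrease, so $\ph$ is upper semi-continuous. Let $a,a',b,b'$ be the increments from $0$ to $n$ of $p$, $p'$, $p\vee p'$, $p\wedge p'$. Then $b$ and $b'$ lie between $a$ and $a'$, and $b+b'=a+a'$. Hence $V_n(b)+V_n(b')\le V_n(a)+V_n(a')$.
\end{proof}

\subsection{Main result}

\begin{thma}\label{thm:main}
Let $\ph\colon\Sigma\to[-\infty,\infty)$ be upper semi-continuous, and suppose that the following conditions hold:
\begin{enumerate}
\item[(I)] $\ph$ is supermodular;
\item[(II)] there are two invariant measures of finite energy with different densities.
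\end{enumerate}
Then $\ph$ has a unique equilibrium state, and this measure has completely positive entropy.
\end{thma}

\begin{remark}
Condition (II) is automatic if $\ph$ is bounded, and it cannot be omitted in general. For $m=2$, the constraint $x_t+x_{t+1}=2$ has the form in Lemma~\ref{lem:window}. It defines a shift made of two periodic orbits.
\end{remark}

\begin{remark}
Lemma~\ref{lem:window} allows arbitrary upper and lower bounds on window sums, and arbitrarily large convex penalties. Theorem~\ref{thm:main} also covers potentials that are not written as sums over windows. An example is $\ph(x)=-\sup_{n\geq1}(\hat x(n)-f(n))^+$, which in general is neither continuous nor bounded.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} does not contain the theorem of \cite{CT2}, since a general H\"older potential is not supermodular. Our method gives no Gibbs bounds. We do not know whether the equilibrium state is always Bernoulli, or whether every H\"older potential on a bounded density shift has a unique equilibrium state.
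\end{remark}

\section{Symbolic examples}\label{sec:examples}

\subsection{Bounded density shifts}\label{sec:bds}

The statement about periodic orbits uses the following fact, which is proved in \S\ref{sec:proof2}.

\begin{proposition}\label{prop:periodic}
Let $X$ be a bounded density shift with positive entropy, and let $\ph\in C(X)$. Then every weak* limit point of the measures \eqref{eqn:permeas} is an equilibrium state for $\ph$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:bds}]
Let $X=X_f$, and redefine $V_n(s)$ to be $+\infty$ for $s>f(n)$. By Lemma~\ref{lem:window}, the resulting potential on $\Sigma$ is supermodular. Its invariant measures of finite energy are exactly those supported on $X$, and one of these is the point mass at $0^\infty$. If there is no other, then $X$ has zero entropy and there is nothing to prove. Any other has positive density, so Theorem~\ref{thm:main} applies. Proposition~\ref{prop:periodic} gives the last assertion.
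\end{proof}

\subsection{Non-Bowen potentials}

Let $\ph$ be as in Theorem~\ref{thm:gas}. In the full shift, the oscillation of $S_n\ph$ on the cylinder $[1^n]$ is $\sum_d\min(d,n)J(d)$. For $J(d)=d^{-s}$ with $1<s<2$ this has order $n^{2-s}$, so it exceeds the bounds required in \cite{Bo,Pa}.

\begin{proof}[Proof of Theorem~\ref{thm:gas}]
For $n\ge2$, put $c_n=J(n-1)-2J(n)+J(n+1)\ge0$. Since $J(n)\to0$, summing twice gives $J(d)=\sum_{n>d}(n-d)c_n$. Define
\[
V_1(s)=-\theta s,\qquad V_n(s)=c_n\frac{s(s-1)}2\quad(n\ge2).
\]
These functions are convex, and $\sum_{n\ge2}\|V_n\|_\infty=\sum_dJ(d)<\infty$. For binary $x$ and $n\geq2$ we have $V_n(\hat x(n))=c_n\sum_{0\le i<j<n}x_ix_j$, and exactly $n-d$ of these pairs have $j-i=d$. Thus $\ph$ and the potential \eqref{eqn:window} have the same integral against every invariant measure, and Theorem~\ref{thm:bds} gives uniqueness.

The same holds for $t\ph$ with $t>0$. Uniqueness for all parameters makes the pressure, which is convex in $(t,t\theta)$, differentiable and hence $C^1$; see \cite[Chapter 9]{Wa}.
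\end{proof}

\subsection{Shifts with no Climenhaga--Thompson decomposition}\label{sec:critical}

If the hypotheses of \cite[Theorem C]{CT2} hold for the zero potential on a shift $X$ of entropy $h$, then $\#\LLL_n(X)\le Ce^{nh}$ for some constant $C$, by \cite[Proposition 5.3]{CT2}. Bounded density shifts can violate this bound as badly as any subshift can.

\begin{proposition}\label{prop:critical}
Let $\omega(n)=o(n)$. There is a bounded density shift $X\subset\{0,1\}^\ZZ$ with entropy $h>0$ such that
\begin{enumerate}
\item $\#\LLL_n(X)\ge e^{nh+\omega(n)}$ for infinitely many $n$;
\item the measure of maximal entropy has the largest density among all invariant measures on $X$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section $\ph$ satisfies (I) and (II), so $P=P(\ph)$ is finite. The substitution $x_t\mapsto m-x_t$ preserves both conditions and reverses the order of densities.

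\subsection{Exchange inequalities}

A \emph{scenery} is a function $\psi\colon\ZZ\to\ZZ$ with $\psi(n+1)-\psi(n)\in\{0,1\}$ for all $n$. Given a scenery, consider the operation
\begin{equation}\label{eqn:op}
(a,a')\longmapsto\big(a+\psi(a'-a),\ a'-\psi(a'-a)\big)
\end{equation}
on pairs of integers. If the inputs change by $e$ and $e'$, then each output changes by an amount between $e$ and $e'$, and these two changes add up to $e+e'$. In particular, applying \eqref{eqn:op} pointwise to two height functions gives two height functions.

\begin{lemma}\label{lem:energy}
Let $p,p'$ be height functions, let $D=p'-p$, and let $\psi$ be a scenery. Then
\[
\ph\big(\nabla(p+\psi(D))\big)+\ph\big(\nabla(p'-\psi(D))\big)\ge\ph(\nabla p)+\ph(\nabla p').
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. For $E\subset\ZZ$, let $\psi_E$ be the scenery with $\psi_E(0)=0$ and $\psi_E(n+1)-\psi_E(n)=\one_E(n)$. Put $\Phi(E)=\ph(\nabla(p+\psi_E(D)))$. We must show that
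\begin{equation}\label{eqn:goal}
\Phi(E)+\Phi(\ZZ\setminus E)\ge\Phi(\emptyset)+\Phi(\ZZ).
\end{equation}

Suppose that $E,I,I'$ are disjoint, with $I\subset(-\infty,c)$ and $I'\subset[c,\infty)$. The minimum of $\psi_{I\cup I'}$ and the constant $\psi_{I\cup I'}(c)$ is $\psi_I$ plus a constant, and their maximum is $\psi_{I'}$ plus a constant. Applying \eqref{eqn:super} to $p+\psi_{E\cup I\cup I'}(D)$ and $p+\psi_E(D)+\psi_{I\cup I'}(c)$ therefore gives
\begin{equation}\label{eqn:local}
\Phi(E\cup I)+\Phi(E\cup I')\ge\Phi(E)+\Phi(E\cup I\cup I').
\end{equation}

Partition $\ZZ$ into finitely many intervals $I_1<\dots<I_N$, and consider for now only unions of these intervals. We claim that $\Phi$ is finite on all of them. More generally, let $E$ be a union of intervals with index greater than $j$. If $\Phi$ is finite at $E$ and at $E\cup I_1\cup\dots\cup I_j$, then it is finite at every union in between. Indeed, \eqref{eqn:local} shows that it is finite at $E\cup I_1\cup\dots\cup I_{j-1}$ and at $E\cup I_j$, and we conclude by induction on $j$.

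Now \eqref{eqn:local}, for single intervals, says that the increment $\Phi(E\cup I_i)-\Phi(E)$ does not increase when $E$ is enlarged by intervals other than $I_i$. Adding the intervals of $E$ one at a time, first to $\emptyset$ and then to $\ZZ\setminus E$, gives $\Phi(E)-\Phi(\emptyset)\ge\Phi(\ZZ)-\Phi(\ZZ\setminus E)$.

This proves \eqref{eqn:goal} for finite $E$. For general $E$, apply it to $E\cap[-N,N]$ and let $N\to\infty$. The height functions converge pointwise, so \eqref{eqn:goal} follows from upper semi-continuity.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $\xi,\xi'\colon(0,1)\to\ZZ$ be bounded and non-decreasing, and let $(\eta,\eta')$ be their image under \eqref{eqn:op}. Then $\eta$ and $\eta'$ are non-decreasing, and with respect to Lebesgue measure
\[
H(\eta)+H(\eta')\ge H(\xi)+H(\xi').
\]
\end{lemma}

\begin{proof}
Monotonicity follows from the remark after \eqref{eqn:op}. Let $a_i$ be the lengths of the intervals on which $\xi$ is constant. For $0<r<1$ we have
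\[
\Delta_r(\xi):=r+\Leb\{u\in(r,1)\mid\xi(u-r)\ne\xi(u)\}=\sum_i\min(a_i,r).
\]
Since $\int_0^1\min(a,r)\,dr/r=a-a\log a$, it follows that $H(\xi)+1=\int_0^1\Delta_r(\xi)\,dr/r$.

If both of $\xi,\xi'$ increase strictly between $u-r$ and $u$, then so do both of $\eta,\eta'$. If one of $\xi,\xi'$ does, then so does at least one of $\eta,\eta'$. Hence $\Delta_r(\eta)+\Delta_r(\eta')\ge\Delta_r(\xi)+\Delta_r(\xi')$, and we integrate over $r$.
\end{proof}

\subsection{Monotone couplings}

We need a setting in which Lemma~\ref{lem:entropy} can be applied at every time step. All $\sigma$-algebras below are taken modulo null sets.

\begin{definition}
A \emph{frame} consists of an invertible measure-preserving map $T$ of a standard probability space $(\Omega,\PP)$, a $\sigma$-algebra $\FFF\subset T^{-1}\FFF$, and a $T^{-1}\FFF$-measurable variable $U$ that is uniform on $(0,1)$ and independent of $\FFF$.

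A \emph{process} is a sequence $x_t=x_0\circ T^t$ with values in a finite set. It is \emph{known} if every $x_t$ is $\FFF$-measurable. An $A$-valued process is \emph{monotone} if $x_0=\xi(U)$ for some $\FFF$-measurable random non-decreasing function $\xi$.
\end{definition}

One should think of $\FFF$ as the past and of $U$ as the fresh randomness used at time $0$. A known $A$-valued process is monotone. If $x$ is monotone, then $x_{<0}=(x_t)_{t<0}$ is $\FFF$-measurable, and so
\begin{equation}\label{eqn:Q}
Q(x):=H(x_0\mid\FFF)+\EE\ph(x)\le h(x)+\EE\ph(x)\le P.
\end{equation}
We call a monotone process \emph{optimal} if $Q(x)=P$. We will modify frames in two ways, both of which preserve optimality.

\emph{Restriction.} We may condition on a $T$-invariant set in $\FFF$ of positive measure. The value of $Q$ is a weighted average of its values on this set and on the complement, and both of these are at most $P$.

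\emph{Adjoining an environment.} Let $a$ be a bounded integer-valued $T^{-1}\FFF$-measurable variable, and let $e=(e_n)_{n\in\ZZ}$ be a stationary finite-valued sequence independent of $\Omega$. The map $(\omega,e)\mapsto(T\omega,\sigma^{a(\omega)}e)$ preserves the product measure. Together with $U$ and the $\sigma$-algebra generated by $\FFF$ and $e$, it forms a frame, in which $Q$ is unchanged on the old processes. We say that $e$ is adjoined \emph{along} $a$. For $a=1$ this adjoins an independent known process.

\begin{proposition}\label{prop:exchange}
Let $x,x'$ be monotone processes and let $D=\hat x'-\hat x$. Let $\psi$ be an $\FFF$-measurable random scenery such that the increment sequence of $\psi\circ T$ is that of $\psi$ shifted by $\sigma^{D(1)}$. Then
\[
y=\nabla(\hat x+\psi(D))\quad\text{and}\quad y'=\nabla(\hat x'-\psi(D))
\]
are monotone processes, and $Q(y)+Q(y')\ge Q(x)+Q(x')$.
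\end{proposition}

\begin{proof}
The condition on $\psi$ gives $y_t=y_0\circ T^t$ and $y'_t=y'_0\circ T^t$. The pair $(y_0,y'_0)$ is the image of $(x_0,x'_0)$ under \eqref{eqn:op} for the scenery $\psi-\psi(0)$. Apply Lemma~\ref{lem:entropy} conditionally on $\FFF$, and add the expectation of Lemma~\ref{lem:energy}.
\end{proof}

Condition (II) enters only through the next lemma. It provides a reference measure against which small changes of density have bounded cost.

\begin{lemma}\label{lem:reference}
Suppose that some invariant measure $\rho_0$ of finite energy has $\den(\rho_0)<\alpha_0$. Then there are $\lambda>0$ and an ergodic measure $\rho$ of finite energy, with density $\beta<\alpha_0$, such that every invariant measure $\nu$ satisfies
\begin{equation}\label{eqn:reference}
\int\ph\,d\nu\le\int\ph\,d\rho+\lambda(\den(\nu)-\beta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be an ergodic measure that maximises the integral of the upper semi-continuous function $\ph-\lambda x_0$. If $\den(\rho)\ge\alpha_0$, then $\sup\ph-\lambda\alpha_0\ge\int\ph\,d\rho_0-\lambda\den(\rho_0)$. This is false for large $\lambda$.
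\end{proof}

\subsection{Optimal processes at bounded distance}

For a process $x$, let $\mathcal E(x)=\lim_N\frac1N\sum_{t=0}^{N-1}\delta_{\sigma^tx}$ be its empirical measure. Almost surely this limit exists, is ergodic, and agrees with the limit along negative times. The next proposition is the heart of the proof. The known process $z$ is needed only for \S\ref{sec:cpe}, and may be taken constant for the purpose of uniqueness.

\begin{proposition}\label{prop:rigid}
Let $y,y'$ be optimal processes and let $z$ be a known process on the same frame. Suppose that $y'_0-y_0=d\circ T-d$ for a bounded integer-valued $\FFF$-measurable variable $d$. Then $\mathcal E(z,y)=\mathcal E(z,y')$ almost surely.
\end{proposition}

\begin{proof}
We may assume that $0\le d\le K$ for an integer $K\geq 1$, and we write $d(t)=d\circ T^t$. Suppose that the conclusion fails. Then there is a function $F$ of the coordinates $0,\dots,q-1$ whose averages $\bar F$ along $(z,y)$ and $\bar F'$ along $(z,y')$ differ with positive probability. Let $\alpha$ be the average of $y_t$. The variables $\bar F,\bar F',\alpha$ are invariant, and they are $\FFF$-measurable because they can be computed from the past.

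After a restriction, we may assume that $|\bar F-\bar F'|\ge c$ for a constant $c>0$. By (II), a further restriction, and the substitution $x_t\mapsto m-x_t$, $U\mapsto1-U$ if necessary, we may also assume that $\alpha\ge\alpha_0>\den(\rho_0)$. Here $\alpha_0$ is a constant and $\rho_0$ has finite energy.

Take $\lambda,\rho,\beta$ from Lemma~\ref{lem:reference}, and adjoin an independent known process $\ell$ with law $\rho$. We continue to write $\FFF$ for the past. Put
\[
u=\hat y-\hat\ell,\qquad v=\alpha-\beta,\qquad v_0=\alpha_0-\beta>0.
\]
Then $u(t)/t\to v\in[v_0,m]$ as $t\to\pm\infty$. In particular $u^*=\max_{t\le0}u(t)$ is finite and $\FFF$-measurable.

\medskip
\emph{Step 1: switching between $y$ and $y'$.}
Let $L\geq 2K$ be a large even integer. Independently of the frame and of each other, choose $b$ uniformly in $\{0,\dots,2L-1\}$ and $W_i$, $i\in\ZZ$, uniformly in $\{1,\dots,L/2\}$. Put $n_i=b+iL+W_i$. Let $\kappa$ be the scenery that rises with slope $1$ on each interval $[n_i,n_i+K]$ and satisfies
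\[
\kappa=iK\quad\text{on the \emph{plateau}}\quad[n_{i-1}+K,\,n_i].
\]
The sequence $e_n=(n-b\bmod2L,\ \kappa(n)\bmod2K)$ is stationary and determines $b$ and all the $W_i$. Adjoin it along $u(1)$, and write $\widetilde\FFF$ for the enlarged past.

Apply Proposition~\ref{prop:exchange} to the pair $(\ell,y)$ with the scenery $\kappa$. We obtain monotone processes
\[
r=\nabla(\hat\ell+\kappa(u)),\qquad k=\nabla(\hat y-\kappa(u)),
\]
with $Q(r)+Q(k)\ge Q(\ell)+P$. We have $r_0=\ell_0$ unless $\kappa$ is non-constant on $[-m,m]$. That event lies in $\widetilde\FFF$ and has probability at most $2mK/L$. Hence
\[
H(r_0\mid\widetilde\FFF)\le\frac{2mK}L\log(m+1),\qquad \EE r_0-\beta\le\frac{2m^2K}L.
\]
By \eqref{eqn:reference}, $Q(r)\le Q(\ell)+C/L$, where $C=2mK(\log(m+1)+\lambda m)$. Therefore $Q(k)\ge P-C/L$.

Next put $w(t)=d(t)+\kappa(u(t))$, so that $\hat y'-\hat k=w-w(0)$. Let $\chi$ be a scenery with $\chi(n+1)-\chi(n)=1$ exactly when $n\bmod2K\in\{0,\dots,K-1\}$. The increments of $n\mapsto\chi(w(0)+n)$ depend only on $w(0)\bmod2K$, and $w(0)\circ T\equiv w(1)\pmod{2K}$. So Proposition~\ref{prop:exchange} applies to the pair $(k,y')$ with this scenery. Let $g=\nabla(\hat k+\chi(w))$ be the first of the resulting processes. The second has $Q\le P$, and so
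\begin{equation}\label{eqn:cost}
Q(g)\ge P-C/L.
\end{equation}
When $u(t)$ lies in the $i$th plateau, $w(t)$ lies in $[iK,(i+1)K]$. On this interval $\chi$ has slope $0$ for odd $i$ and slope $1$ for even $i$. It follows that
\begin{equation}\label{eqn:follow}
g_t=\begin{cases}y_t&\text{if $u(t),u(t+1)$ lie in the same odd plateau,}\\ y'_t&\text{if $u(t),u(t+1)$ lie in the same even plateau.}\end{cases}
\end{equation}

\medskip
\emph{Step 2: the word $g$ carries bounded information about the next switch.}
Let $i_*$ be the least $i$ with $b+iL>u^*$, and put $W=W_{i_*}$. Let $\GGG$ be generated by $\FFF$, $b$, and the variables $W_{i_*+j}$ with $j\ne0$. Since $i_*$ is determined by $\FFF$ and $b$, the variable $W$ is uniform and independent of $\GGG$. Together, $\GGG$ and $W$ generate $\widetilde\FFF$. The restriction of $\kappa$ to $(-\infty,u^*]$ does not depend on $W$, so $g_{<0}$ is $\GGG$-measurable.

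Let $N=\lceil4L/v_0\rceil$, and let $\mathcal I_L$ be the mutual information between $W$ and $g_{[0,N)}$, conditional on $\GGG$. Then
\[
Nh(g)=H(g_{[0,N)}\mid g_{<0})\ge H(g_{[0,N)}\mid\GGG)=H(g_{[0,N)}\mid\widetilde\FFF)+\mathcal I_L.
\]
The chain rule gives
\[
H(g_{[0,N)}\mid\widetilde\FFF)\ge\sum_{t=0}^{N-1}H(g_t\mid T^{-t}\widetilde\FFF)=NH(g_0\mid\widetilde\FFF).
\]
Using \eqref{eqn:cost}, we get $P\ge h(g)+\EE\ph(g)\ge P-C/L+\mathcal I_L/N$. Thus
\begin{equation}\label{eqn:bounded}
\mathcal I_L\le CN/L\le C(4/v_0+1)\quad\text{for every }L.
\end{equation}

\medskip
\emph{Step 3: the next switch can be located from $g$.}
Consider
\[
Y=\sum_{t=0}^{N-q}F(\sigma^t(z,g)),
\]
which is determined by $\GGG$ and $g_{[0,N)}$. Let $R$ be the Lebesgue measure of the set of $\tau\in[0,N]$ for which $v\tau\in[n_{i-1},n_i)$ with $i$ odd. We claim that
\begin{equation}\label{eqn:sum}
Y=R\bar F+(N-R)\bar F'+o(L),
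\end{equation}
where the error divided by $L$ tends to $0$ in probability.

To see this, let $\Delta_L$ be the maximum over $0\le t\le N$ of
\[
|u(t)-vt|+\Big|\sum_{s=0}^{t-1}F(\sigma^s(z,y))-t\bar F\Big|+\Big|\sum_{s=0}^{t-1}F(\sigma^s(z,y'))-t\bar F'\Big|.
\]
By the ergodic theorem, $\Delta_L/L\to0$ almost surely. The number of $n_i$ in $[-L,vN+L]$ is bounded independently of $L$. Discard the times $t$ for which $vt$ is within $\Delta_L+K+mq$ of some $n_i$. When $\Delta_L\le L$ there are $O(\Delta_L+1)$ of these, and the remaining times form a bounded number of intervals. For each remaining $t$, the levels $u(t),\dots,u(t+q)$ lie in the same plateau as $vt$. Summing over these intervals and using \eqref{eqn:follow} proves \eqref{eqn:sum}.

With probability tending to $1$ we have $u^*<L$, and then $0<n_{i_*}<3L<vN$ for every value of $W$. On this event $R=R_0\pm W/v$, where $R_0$ and the sign are $\GGG$-measurable. Since $|\bar F-\bar F'|\ge c$ and $v\le m$, we can solve \eqref{eqn:sum} for $W$. This gives an estimate $\widehat W$, determined by $\GGG$ and $g_{[0,N)}$, such that for each fixed $\eps>0$
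\[
\pi_L:=\PP(|W-\widehat W|>\eps L)\to0.
\]
Conditioning on whether this error occurs, we find
\[
H(W\mid\widehat W)\le\log2+(1-\pi_L)\log(2\eps L+1)+\pi_L\log(L/2).
\]
Consequently
\[
\mathcal I_L\ge H(W)-H(W\mid\widehat W)\ge(1-\pi_L)\log\frac{L/2}{2\eps L+1}-\log2\longrightarrow\log\frac1{8\eps}.
\]
For small $\eps$ this contradicts \eqref{eqn:bounded}.
\end{proof}

\subsection{Uniqueness of $\mu$}

We prove a relative form of uniqueness. Taking $B$ to be a single point gives uniqueness of the ergodic equilibrium state, and hence of the equilibrium state.

\begin{proposition}\label{prop:unique}
Let $B$ be a finite set. Let $\mu_1,\mu_2$ be ergodic measures on $B^\ZZ\times\Sigma$ with the same first marginal $\zeta$. Suppose that, when $(z,x)$ has either law,
\begin{equation}\label{eqn:relative}
H(x_0\mid z,x_{<0})+\EE\ph(x)=P.
\end{equation}
Then $\mu_1=\mu_2$.
\end{proposition}

\begin{proof}
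We first realise both measures on one frame. Let $(z,x)$ have law $\mu_1$, and let $G_t$ be the conditional distribution function of $x_t$ given $z$ and $x_{<t}$. Given $(z,x)$, choose the variables $U_t$ independently and uniformly in $(G_t(x_t-1),G_t(x_t))$. Then $U_t$ is uniform on $(0,1)$ and independent of $(z,x_{<t},U_{<t})$, and $x_t$ is the $U_t$-quantile of $G_t$. By induction, $U_{\ge t}$ is an independent uniform sequence that is independent of $(z,x_{<t},U_{<t})$. In particular, $(z,(U_t))$ has law $\zeta\times\Leb^\ZZ$.

Do the same for $(z,x')$ with law $\mu_2$, and take the relatively independent joining over $(z,(U_t))$. The conditional laws of $x_{<0}$ and $x'_{<0}$ given $(z,(U_t))$ depend only on $(z,U_{<0})$. So $U_0$ is independent of the $\sigma$-algebra $\FFF$ generated by $z,x_{<0},x'_{<0},U_{<0}$. We have obtained a frame on which $z$ is known and $x,x'$ are monotone. Both are optimal by \eqref{eqn:relative}.

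Put $D=\hat x'-\hat x$. For $M\ge1$, let $\chi_M$ be the scenery with $\chi_M(0)=0$ that rises from $n$ to $n+1$ exactly when $n\bmod2M\in\{0,\dots,M-1\}$. Fix $M\geq2$. Adjoin independent uniform phases $e_1\in\ZZ/2\ZZ$ and $e_M\in\ZZ/2M\ZZ$ along $D(1)$, so that $e_j\circ T=e_j+D(1)$. For $j\in\{1,M\}$, define
\[
y^j=\nabla\big(\hat x+\chi_j(e_j+D)\big).
\]
By Proposition~\ref{prop:exchange} and \eqref{eqn:Q}, both $y^1$ and $y^M$ are optimal.

The function $\gamma_j(n)=\chi_j(n)-n/2$ has period $2j$, and
\[
y^j_0=\tfrac12(x_0+x'_0)+\gamma_j(e_j)\circ T-\gamma_j(e_j).
\]
Since $y^M_0-y^1_0$ is an integer, it equals $d\circ T-d$ for $d=\lfloor\gamma_M(e_M)-\gamma_1(e_1)\rfloor$. Proposition~\ref{prop:rigid} now shows that, almost surely,
\begin{equation}\label{eqn:same}
\mathcal E(z,y^1)=\mathcal E(z,y^M)\quad\text{for all $2M$ values of }e_M.
\end{equation}

Let $F$ depend on the coordinates $0,\dots,q-1$, and fix $t$. The block $y^M_{[t,t+q)}$ equals $x'_{[t,t+q)}$ if $e_M+D(t)$ lies in $[mq,M-mq]$ modulo $2M$. It equals $x_{[t,t+q)}$ if $e_M+D(t)$ lies in $[M+mq,2M-mq]$. Each case accounts for a proportion at least $\frac12-\frac{mq}M$ of the values of $e_M$. Averaging over $e_M$ and over $t$, and using \eqref{eqn:same}, we obtain
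\[
\Big|\int F\,d\mathcal E(z,y^1)-\frac12\int F\,d(\mu_1+\mu_2)\Big|\le\frac{4mq\|F\|_\infty}M\quad\text{almost surely.}
\]
The process $y^1$ does not depend on $M$. Letting $M\to\infty$ gives $\mathcal E(z,y^1)=\frac12(\mu_1+\mu_2)$ almost surely. This measure is therefore ergodic, and so $\mu_1=\mu_2$.
\end{proof}

\subsection{Completely positive entropy}\label{sec:cpe}

Let $\mu$ be the unique equilibrium state. To show that its Pinsker algebra is trivial, we argue in the spirit of Ledrappier \cite{Le}.

Let $E$ belong to the Pinsker algebra, and put $z_t=\one_E(\sigma^tx)$. The law $\zeta$ of $z$ is ergodic and has zero entropy. Under any invariant measure with first marginal $\zeta$, the quantity $H(x_0\mid z,x_{<0})$ is the entropy of the second marginal. Hence the joint law $\mu_1$ of $(z,x)$, which is ergodic, satisfies \eqref{eqn:relative}.

Almost every ergodic component of $\zeta\times\mu$ has marginals $\zeta$ and $\mu$, so it also satisfies \eqref{eqn:relative}. Proposition~\ref{prop:unique} gives $\zeta\times\mu=\mu_1$. Thus $\one_E(x)$ is independent of $x$, and $\mu(E)\in\{0,1\}$.

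It remains to show that $h(\mu)>0$. If not, then by what we have just proved $\mu$ is the point mass at a constant sequence $a^\infty$, and $P=\ph(a^\infty)$. By (II) and symmetry, we may apply Lemma~\ref{lem:reference} with $\alpha_0=a$. Let $\ell$ have law $\rho$, and put $u(t)=at-\hat\ell(t)$. Let $\psi$ be an independent scenery whose increments are independent and equal $1$ with probability $\eps$. The processes
\[
r=\nabla(\hat\ell+\psi(u)),\qquad k=\nabla(at-\psi(u))
\]
are stationary, and $\EE r_0=\beta+\eps(a-\beta)$. By Lemma~\ref{lem:energy} and \eqref{eqn:reference},
\[
\EE\ph(k)\ge P-\lambda\eps(a-\beta).
\]
Given $\ell$, the word $k_{[0,N)}$ determines the increments of $\psi$ between consecutive values in the set $\{u(0),\dots,u(N)\}$. There are at least $u(N)/m$ such increments. They are independent, and each has entropy at least $\eps\log(1/\eps)$. Therefore $h(k)\ge(a-\beta)\eps\log(1/\eps)/m$. For small $\eps$ we get $h(k)+\EE\ph(k)>P$, which is impossible. This completes the proof of Theorem~\ref{thm:main}.

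\section{Proofs of results from Section~\ref{sec:examples}}\label{sec:proof2}

\subsection{Proof of Proposition~\ref{prop:periodic}}

Replace $f(n)$ by $\max_{x\in X}\hat x(n)$. This does not change $X$, and it makes $f$ non-decreasing and subadditive. Put $\alpha=\lim f(n)/n=\inf f(n)/n$. Since $X$ has positive entropy, it carries a measure of positive density, so $\alpha>0$. Let
\[
\Gamma(N)=\max_{n\le N}(f(n)-\alpha n),\qquad k=\lceil2\Gamma(N)/\alpha\rceil,
\]
and note that $k=o(N)$.

We claim that $(w0^k)^\infty\in X$ for every $w\in\LLL_{N-k}(X)$. A window of length $n$ that meets at most one copy of $w$ has sum at most $f(n)$. A window that meets $j\ge2$ copies contains $j-1$ of the blocks $0^k$. Its sum is then at most
\[
\alpha(n-(j-1)k)+j\Gamma(N)\le\alpha n\le f(n),
\]
which proves the claim.

By uniform continuity of $\ph$, the sums $Z_N=\sum_{x\in\Per_N}e^{S_N\ph(x)}$ therefore satisfy $\liminf\frac1N\log Z_N\ge P(\ph)$. Let $\nu_N$ be the invariant measure \eqref{eqn:permeas} on $\Per_N$, and let $H_q(\nu)$ be the entropy of the partition into $q$-cylinders. Distinct points of $\Per_N$ lie in distinct $N$-cylinders, so for $q\le N$
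\[
\frac1N\log Z_N=\frac1NH_N(\nu_N)+\int\ph\,d\nu_N\le\frac1qH_q(\nu_N)+\int\ph\,d\nu_N.
\]
Pass to a limit point $\nu$ and then let $q\to\infty$. This gives $h(\nu)+\int\ph\,d\nu\ge P(\ph)$. \qed

\subsection{Proof of Proposition~\ref{prop:critical}}

Let $X_0=\{0,1\}^\ZZ$ and $n_0=1$. Suppose that $X_k$ is a bounded density shift defined by constraints on windows of length at most $n_k$, and that it has entropy $h_k>\frac12\log2$. By Theorem~\ref{thm:bds} it has a unique measure of maximal entropy $\mu_k$, whose density we call $\beta_k$. The entropy bound forces $\beta_k>1/10$. For a small $\eps\in(0,\beta_k/2)$ and a large $n_{k+1}>n_k$, put $\alpha_{k+1}=\beta_k-\eps$ and
\[
X_{k+1}=\{x\in X_k\mid x_t+\dots+x_{t+n_{k+1}-1}\le\alpha_{k+1}n_{k+1}\text{ for all }t\}.
\]

We first bound $h_{k+1}$ from below. By the ergodic and Shannon--McMillan--Breiman theorems, for large $N$ there are at least $e^{N(h_k-\eps)}$ words in $\LLL_N(X_k)$ with sum at most $(\beta_k+\eps)N$. Follow each of them by $\lceil4\eps N/\beta_k\rceil\ge n_k$ zeros. Arbitrary concatenations of the resulting blocks lie in $X_k$. Each block has density at most $(\beta_k+\eps)/(1+4\eps/\beta_k)<\alpha_{k+1}$, so the concatenations lie in $X_{k+1}$ once $n_{k+1}$ is large. We can therefore fix $\eps$ so that
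\[
h_{k+1}\ge h_k-2^{-k-2}\log2\quad\text{for all large }n_{k+1}.
\]
This keeps every $h_k$ above $\frac12\log2$.

Every invariant measure on $X_{k+1}$ has density at most $\alpha_{k+1}<\beta_k$. Uniqueness of $\mu_k$ and upper semi-continuity of entropy give $h_{k+1}\le h_k-\delta_k$, where $\delta_k>0$ does not depend on $n_{k+1}$. Choose $n_{k+1}=10N_k$, with $N_k$ so large that the lower bound above holds and $N_k\delta_k\ge\omega(N_k)$.

Let $X=\bigcap_kX_k$. This is a bounded density shift with entropy $h=\lim h_k>0$. Since $\alpha_j\ge\beta_j>1/10$ for all $j\geq1$, a word of $X_k$ of length $N_k$, extended by zeros, satisfies all the later constraints. Hence
\[
\#\LLL_{N_k}(X)=\#\LLL_{N_k}(X_k)\ge e^{N_kh_k}\ge e^{N_kh+\omega(N_k)},
\]
which proves (1).

Finally, $\beta_{k+1}\le\alpha_{k+1}<\beta_k$, so the two sequences have a common limit $\alpha$. Every invariant measure on $X$ has density at most $\alpha$. Any weak* limit point of the $\mu_k$ is supported on $X$, has entropy at least $h$, and has density $\alpha$. It is therefore the measure of maximal entropy, and (2) follows. \qed

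\end{document}
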